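\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Ni}{\mathrm{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\hl}{\mathrm{hl}}
\newcommand{\DY}{\mathrm{DY}}
\allowdisplaybreaks

\begin{document}

\title{Bottom fragmentation in top decay\\ with N$^3$LL soft-gluon resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the soft-gluon resummation of the coefficient function for bottom fragmentation in $t\to bW$ from NLL to N$^3$LL accuracy. The coefficients of the exponent are given in closed form, with exact dependence on $m_W/m_t$. They follow from a relation between the soft function of this process, the Drell--Yan soft function and the heavy-quark shape function, which leaves one finite integral to be computed. We also obtain the full large-$N$ limit of the NNLO coefficient function and all its leading-power logarithms at N$^3$LO. The same formulae apply to the b-hadron energy in the W rest frame, which enters the hadron--lepton invariant mass.
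\end{abstract}

\section{Introduction}

The top mass can be measured from the b-flavoured hadrons in its decay, for instance through final states with a lepton and a $J/\psi$ \cite{avto}. Such measurements avoid the jet energy scale, but they need an accurate description of bottom fragmentation.

In the perturbative fragmentation approach \cite{mele}, the spectrum is the convolution of a process-dependent coefficient function with a universal fragmentation function. The top-decay coefficient function was computed at next-to-leading order (NLO) in Ref.~\cite{cm}. Its soft logarithms were resummed to next-to-leading logarithmic (NLL) accuracy in Ref.~\cite{ccm}, and Ref.~\cite{source} reviews these results.

Since then the decay has been computed numerically at NNLO \cite{cgmp}. Soft resummation for the fragmentation function and for $e^+e^-$ annihilation has advanced from NLL \cite{cc} to NNLL \cite{cgmp,nnll} and N$^3$LL \cite{ffkm,mv}. To our knowledge, the resummation of the top-decay coefficient function has remained at NLL.

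Here we raise it by two orders, to N$^3$LL. The anomalous dimensions and the two-loop virtual corrections are known, so the missing ingredient is a two-loop soft function. The closest calculations are those for heavy-quark production \cite{cf,wxyz,lm}. In particular, Refs.~\cite{wxyz,lm} contain the massive--massless dipole in general kinematics, in terms of multiple polylogarithms. Their heavy quark is outgoing and ours is incoming, which changes the two-loop constant. We give a direct derivation, which leads to a short expression.

The main result is Eq.~(\ref{main}), with the coefficients (\ref{F}) fixed by Eqs.~(\ref{J}) and (\ref{s12}). We then check it in three ways and describe its use at hadron level.

\section{Collinear and soft resummation}

\subsection{Factorization at large $N$}

We consider $t(p_t)\to b(p_b)\,W(p_W)\,X(K)$, with on-shell top and W, and define
\begin{equation}
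w=\frac{m_W^2}{m_t^2},\qquad Q=m_t(1-w),\qquad x_b=\frac{2p_b\cdot p_t}{m_tQ},\qquad \bar N=Ne^{\gamma_E}.
\end{equation}
Up to powers of $m_b/m_t$, the moments of the spectrum, normalized to the Born width $\Gamma_0$, are \cite{mele,cm}
\begin{equation}
\Gamma^b_N=\int_0^1dx_b\,x_b^{N-1}\frac{1}{\Gamma_0}\frac{d\Gamma^b}{dx_b}=C_N(\mu_F)\,D_N(\mu_F,m_b).
\label{pff}
\end{equation}
Here $C_N$ is the $\overline{\rm MS}$ coefficient function for a massless b quark. The DGLAP evolution of the fragmentation function $D_N$ resums $\ln(m_t^2/m_b^2)$. Other partonic channels are suppressed by $1/N$ and are not shown.

We set $a=\alpha_S/4\pi$, with $da/d\ln\mu=-2(\beta_0a^2+\beta_1a^3+\dots)$ and $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$. Functions of the coupling are expanded as $A(a)=\sum_nA_na^n$. For variables between 0 and 1 we write $\bar z=1-z$.

Momentum conservation gives
\begin{equation}
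m_tQ\,(1-x_b)=2p_W\cdot K+K^2 .
\end{equation}
Since $p_W$ is timelike, every radiated parton is soft when $x_b\to1$. Let $n$ and $\bar n$ be lightlike vectors with $n\cdot\bar n=2$, $n\parallel p_b$ and $p_t/m_t=v=(n+\bar n)/2$. In the soft limit $p_W=m_t(\bar n+wn)/2$, so that
\begin{equation}
1-x_b=\frac{K^-+wK^+}{Q},\qquad K^+=n\cdot K,\quad K^-=\bar n\cdot K .
\end{equation}

Soft partons couple to an incoming Wilson line $Y_v$ and an outgoing one $Y_n$. By the standard factorization of soft emission, the bare rate is the squared virtual amplitude times
\begin{equation}
\cS_t=\frac1{N_c}\sum_X{\rm tr}\,\big|\langle X|T[Y_n^\dagger Y_v]|0\rangle\big|^2\,e^{-\tau(K^-+wK^+)},\qquad \tau=\frac NQ .
\label{St}
\end{equation}
The collinear counterterm contains only poles in $\ep=(4-d)/2$. Hence $C_N$ is the product of the two minimally subtracted factors:
\begin{equation}
C_N(\mu)=H(\mu)\,\cS_t(\tau,\mu)+{\cal O}(\ln^kN/N).
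\label{fact}
\end{equation}

Let $c_1,c_2,c_3$ be the matching coefficients of the heavy-to-light current for the structures $\gamma^\mu,v^\mu,n^\mu$, at $2E_b=Q$. They are known to two loops \cite{hard}. Contracting with the transverse W polarizations and with $\varepsilon_L=(\bar n-wn)/(2\sqrt w)$ gives
\begin{equation}
H=\frac{2w\,c_1^2+\left(c_1+\frac12\bar w\,c_2+c_3\right)^2}{1+2w}.
\label{H}
\end{equation}

The evolution equations of $H$ \cite{bn09,bls} and of $D_N$ at large $N$ \cite{split} are
\begin{equation}
\frac{d\ln H}{d\ln\mu}=-2A\ln\frac\mu Q+2\gamma^q+2\gamma^Q,\qquad
\frac{d\ln D_N}{d\ln\mu}=-2A\ln\bar N+2\gamma^\phi .
\end{equation}
Here $\gamma^q$ and $\gamma^Q$ are the massless- and massive-quark anomalous dimensions, and $\gamma^\phi=3C_Fa+\dots$ is the coefficient of $\delta(1-x)$ in the splitting function. The cusp anomalous dimension $A$ is known to four loops \cite{split,cusp4}, with
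\[
A_1=4C_F,\qquad A_2=4C_F\left[\left(\tfrac{67}{9}-\tfrac{\pi^2}{3}\right)C_A-\tfrac{20}{9}T_Fn_f\right].
\]
As Eq.~(\ref{pff}) does not depend on $\mu_F$, we have
\begin{equation}
\frac{d\ln\cS_t}{d\ln\mu}=2A\ln\frac{\mu}{\mu_s}+\gamma^t,\qquad \mu_s=\frac{e^{-\gamma_E}}{\tau},\qquad \gamma^t=-2\gamma^Q-\gamma^W,
\label{rge}
\end{equation}
where $\gamma^W=2\gamma^q+2\gamma^\phi$. The known coefficients \cite{bn09,bls,dy} are $\gamma^Q_1=-2C_F$, $\gamma^W_1=0$ and
\begin{align}
\gamma^Q_2={}&C_FC_A\left(\tfrac{2\pi^2}{3}-\tfrac{98}{9}-4\zeta_3\right)+\tfrac{40}{9}C_FT_Fn_f,\nonumber\\
\gamma^W_2={}&C_FC_A\left(\tfrac{11\pi^2}{9}-\tfrac{808}{27}+28\zeta_3\right)+C_FT_Fn_f\left(\tfrac{224}{27}-\tfrac{4\pi^2}{9}\right),\nonumber\\
\gamma^Q_3={}&C_FC_A^2\left(-\tfrac{343}{9}+\tfrac{304\pi^2}{27}-\tfrac{22\pi^4}{45}-\tfrac{740}{9}\zeta_3-\tfrac{4\pi^2}{3}\zeta_3+36\zeta_5\right)\nonumber\\
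&+C_FC_AT_Fn_f\left(\tfrac{356}{27}-\tfrac{80\pi^2}{27}+\tfrac{496}{9}\zeta_3\right)\nonumber\\
&+C_F^2T_Fn_f\left(\tfrac{110}{3}-32\zeta_3\right)+\tfrac{32}{27}C_FT_F^2n_f^2,\nonumber\\
\gamma^W_3={}&C_FC_A^2\left(-\tfrac{136781}{729}+\tfrac{6325\pi^2}{243}-\tfrac{88\pi^4}{45}+\tfrac{1316}{3}\zeta_3-\tfrac{88\pi^2}{9}\zeta_3-192\zeta_5\right)\nonumber\\
&+C_FC_AT_Fn_f\left(\tfrac{23684}{729}-\tfrac{2828\pi^2}{243}+\tfrac{16\pi^4}{15}-\tfrac{1456}{27}\zeta_3\right)\nonumber\\
&+C_F^2T_Fn_f\left(\tfrac{3422}{27}-\tfrac{4\pi^2}{3}-\tfrac{16\pi^4}{45}-\tfrac{608}{9}\zeta_3\right)\nonumber\\
&+C_FT_F^2n_f^2\left(\tfrac{8320}{729}+\tfrac{80\pi^2}{81}-\tfrac{448}{27}\zeta_3\right).
\label{gammas}
\end{align}
It remains to find the boundary value
\begin{equation}
\ln\cS_t\big|_{\mu=\mu_s}=s(a)=s_1(w)\,a+s_2(w)\,a^2+\dots
\end{equation}
The coefficient $s_1$ enters the exponent at NNLL, and $s_2$ at N$^3$LL.

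\subsection{Reduction to a finite integral}

We compare $\cS_t$ with two known functions. The shape function $\cS_\hl$ is Eq.~(\ref{St}) with the weight $e^{-\tau K^+}$. The Drell--Yan soft function $\cS_\DY$ has $v$ replaced by $\bar n$ and the weight $e^{-\tau(K^++K^-)}$. Through two loops it does not depend on whether its lines are incoming or outgoing, since the phase of the massless one-loop current enters only as $\cos\pi\ep$ \cite{cg}.

The anomalous dimensions of these functions are $-2A\ln(\mu/\mu_s)+\gamma^\hl$, with $\gamma^\hl=\gamma^W-2\gamma^Q$, and $4A\ln(\mu/\mu_s)-2\gamma^W$. Their logarithms at $\mu=\mu_s$ have the coefficients \cite{shape,dy}
\begin{align}
s_1^\hl&=-\tfrac{5\pi^2}{6}C_F,\qquad s_1^\DY=\tfrac{\pi^2}{3}C_F,\nonumber\\
s_2^\hl&=C_FC_A\left(-\tfrac{326}{81}-\tfrac{233\pi^2}{36}-\tfrac{283}{9}\zeta_3+\tfrac{107\pi^4}{180}\right)+C_FT_Fn_f\left(-\tfrac{8}{81}+\tfrac{7\pi^2}{9}+\tfrac{44}{9}\zeta_3\right),\nonumber\\
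s_2^\DY&=C_FC_A\left(\tfrac{2428}{81}+\tfrac{67\pi^2}{54}-\tfrac{22}{9}\zeta_3-\tfrac{\pi^4}{3}\right)+C_FT_Fn_f\left(-\tfrac{656}{81}-\tfrac{10\pi^2}{27}+\tfrac{8}{9}\zeta_3\right).
\label{known}
\end{align}

By non-abelian exponentiation \cite{webs}, the logarithm of each soft function is an integral over correlated emissions, or webs. All three weights depend only on $K^\pm$, so we introduce
\begin{equation}
M^2=K^+K^-,\qquad r=\frac{K^+}{K^-},\qquad \xi=\frac1{1+r}.
\end{equation}
Let $f=\sum_la_0^l\,M^{-2l\ep}f_l(r,\ep)$ be the web density of the lines $v,n$ per unit $\ln M$ and $\ln r$, where $a_0$ is the bare coupling. Let $\varphi$ be the same density for the lines $\bar n,n$. By boost invariance $\varphi$ does not depend on $r$; it is a soft-gluon effective coupling of the kind studied in Ref.~\cite{cdg}. The bare functions are
\begin{equation}
\ln\cS_i=\int_0^\infty\frac{dr}{r}\int_0^\infty\frac{dM}{M}\,f\,e^{-\tau M\omega_i}
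=\sum_la_0^l\,\tau^{2l\ep}\,\Gamma(-2l\ep)\int_0^\infty\frac{dr}{r}f_l\,\omega_i^{2l\ep},
\label{web}
\end{equation}
with $f\to\varphi$ for Drell--Yan and
\[
\omega_t=\frac{1+wr}{\sqrt r},\qquad \omega_\hl=\sqrt r,\qquad \omega_\DY=\frac{1+r}{\sqrt r}.
\]

We shall see that, up to logarithms, $f-\varphi={\cal O}(r)$ at small $r$ and $f={\cal O}(r^{-2})$ at large $r$. The $r$ integrals for $\cS_t$ and $\cS_\DY$ therefore converge for small $\ep<0$. The one for $\cS_\hl$ converges for small $\ep>0$, and its continuation to $\ep<0$ is obtained by replacing $f$ with $f-\varphi$. Combining the three,
\begin{equation}
\cS_t=\cS_\hl\,\cS_\DY\,e^R,
\label{id}
\end{equation}
\begin{equation}
R=\int_0^\infty\frac{dr}{r}\int_0^\infty\frac{dM}{M}\left\{f\left[e^{-\tau M\omega_t}-e^{-\tau M\omega_\hl}\right]+\varphi\left[e^{-\tau M\omega_\hl}-e^{-\tau M\omega_\DY}\right]\right\}.
\label{R}
\end{equation}

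Both integrals in $R$ converge in four dimensions. The brackets vanish as $M\to0$. At small $r$ the two terms cancel, because $f\to\varphi$ and $\omega_t/\omega_\DY\to1$. At large $r$ each term vanishes, because $f\to0$ and $\omega_\hl/\omega_\DY\to1$. Equation~(\ref{id}) thus holds for the renormalized functions too, and we need $f$ only at $\ep=0$. The idea of subtracting a known soft function to obtain a finite integral has been used for other observables, see e.g.\ Ref.~\cite{diff}.

To find $\varphi$, we differentiate Eq.~(\ref{web}) twice:
\[
\frac{\partial^2\ln\cS_\DY}{\partial(\ln\tau)^2}=4\sum_la_0^l\,\varphi_l\,\tau^{2l\ep}\,\Gamma^2(1-l\ep)\;\xrightarrow{\ \ep\to0\ }\;4\varphi\big|_{M=\mu_s}+{\cal O}(a^3).
\]
Since $\gamma^W_1=0$, the evolution equation gives $4A(a(\mu_s))+{\cal O}(a^3)$ for the same derivative. Hence $\varphi=A(a(M))+{\cal O}(a^3)$.

\subsection{The web density at two loops}

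\paragraph{One gluon.}
The eikonal factor is $2/(n\cdot k\;v\cdot k)-1/(v\cdot k)^2=4\xi^2/M^2$. This gives $f_1=4C_F{\cal N}\xi^2$, with ${\cal N}=e^{\ep\gamma_E}/\Gamma(1-\ep)$, so $f_1=\xi^2\varphi_1$ for all $\ep$. It is then enough to compute
\[
\delta f=f_2-\xi^2\varphi_2 ,
\]
which is not affected by coupling renormalization.

The one-loop soft current for one massive and one massless leg \cite{bcm} gives the real--virtual term
\begin{equation}
f_2^{RV}=-8C_FC_A\,{\cal N}\,\xi^{2+\ep}\left[\frac1{\ep^2}-\frac52\zeta_2+\frac r2\ln^2\bar\xi+{\cal O}(\ep)\right].
\label{rv}
\end{equation}
In the notation of the second paper of Ref.~\cite{bcm}, the massive leg has $\alpha=\bar\xi$. Subtracting $\xi^2$ times the value at $\xi=1$,
\begin{equation}
\delta f^{RV}=-8C_FC_A\,\xi^2\left[\frac{\ln\xi}{\ep}+\frac12\ln^2\xi+\frac r2\ln^2\bar\xi\right]+{\cal O}(\ep).
\label{drv}
\end{equation}

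\paragraph{Two partons.}
For $K=k_1+k_2$ we define
\begin{gather*}
z=\frac{k_1^+}{K^+},\qquad u=\frac{k_1^-}{K^-},\qquad y=\frac{v\cdot k_1}{v\cdot K}=\xi u+\bar\xi z,\qquad \sigma_0=u\bar z+z\bar u,\\
\sigma=y\bar z+z\bar y=\xi\sigma_0+2\bar\xi z\bar z,\qquad
t=\frac{2k_1\cdot k_2}{M^2}=\sigma_0-2\sqrt{z\bar zu\bar u}\,\cos\phi,
\end{gather*}
where $\phi$ is the relative azimuth. We also set $\rho=t\xi$ and $\kappa=t\xi\bar\xi$.

The squared current for a quark pair \cite{cg} is proportional to
\[
\frac{\rho-\kappa-(y-z)^2}{t^2}=\xi^2\,\frac{t-(u-z)^2}{t^2}.
\]
This is $\xi^2$ times its massless value, so quarks do not contribute to $\delta f$.

The correlated two-gluon term is $g_s^4C_FC_A(2\cE_{vn}-\cE_{vv}-\cE_{nn})$. We take the eikonal functions \cite{cg,czakon} in the form of Eqs.~(2.7)--(2.9) of Ref.~\cite{hmlp}. In our variables they read
\begin{align*}
(k_1\cdot k_2)^2\cE_{vn}&=(1-\ep)\sigma-2\rho+\frac{\rho\,[(2-\sigma)(\sigma-\rho)+2\kappa]}{2y\bar yz\bar z}-\kappa\left(\frac{z^2}{y\bar z}+\frac{\bar z^2}{\bar yz}\right),\\
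(k_1\cdot k_2)^2\cE_{vv}&=2(1-\ep)y\bar y-4\kappa+\frac{2\kappa(1+2\kappa)}{y\bar y},\\
(k_1\cdot k_2)^2\cE_{nn}&=2(1-\ep)z\bar z .
\end{align*}
Using $z^3\bar y+\bar z^3y+z\bar z=\sigma(1-z\bar z)$, we find $2\cE_{vn}-\cE_{vv}-\cE_{nn}=4\xi^2\,T/M^4$, with
\begin{equation}
T=\frac{2(1-\ep)(u-z)^2}{t^2}-\frac4t+\frac1{y\bar y}\left[\frac{2-\sigma_0}{z\bar z}\left(\frac\sigma t-\xi\right)+2\bar\xi(\xi-\bar\xi)\right].
\end{equation}
Including the phase space and the symmetry factor $1/2$,
\begin{equation}
\delta f^{gg}=2C_FC_A\,{\cal N}^2\xi^2\,I,\qquad I=\int_0^1dz\int_0^1du\,(z\bar zu\bar u)^{-\ep}\,\big\langle T-T|_{\xi=1}\big\rangle ,
\label{dgg}
\end{equation}
where the average over $\phi$ has weight $\sin^{-2\ep}\phi$.

We now write $1/(y\bar y)=1/y+1/\bar y$ and $\sigma/(y\bar yz\bar z)=1/(y\bar z)+1/(\bar yz)$. The symmetry $(z,u)\to(\bar z,\bar u)$ lets us keep twice the terms with $1/y$. Under the integral,
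\begin{equation}
T-T|_{\xi=1}\;\to\;\frac{2\bar\xi}{y}\left\{\frac{2-\sigma_0}{u\bar z}\left[1+\frac{u-z}{t}\right]+2(\xi-\bar\xi)\right\}.
\label{dT}
\end{equation}
The only average needed is
\[
\Big\langle\frac{u-z}{t}\Big\rangle={\rm sgn}(u-z)\,(1-\chi)^{-2\ep}\,{}_2F_1(-\ep,-2\ep;1-\ep;\chi),\qquad \chi=\frac{\min(u\bar z,z\bar u)}{\max(u\bar z,z\bar u)},
\]
where the hypergeometric function is $1+{\cal O}(\ep^2\chi)$.

After averaging, the only non-integrable singularity of Eq.~(\ref{dT}) is the soft one, $z,u\to0$. We split $I=I_s+I_r$, where $I_s$ has $\bar z,\bar u\to1$ and $2-\sigma_0\to2$ in the averaged integrand and in the measure. In $I_s$ the integral over $\max(z,u)$ gives $-1/(2\ep)$. Dropping terms of ${\cal O}(\ep)$,
\begin{align}
I_s&=-\frac{2\bar\xi}{\ep}\int_0^1d\chi\,\chi^{-\ep}\left[\frac{1+(1-\chi)^{-2\ep}}{\xi+\bar\xi\chi}+\frac{1-(1-\chi)^{-2\ep}}{\chi(\bar\xi+\xi\chi)}\right]\nonumber\\
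&=\frac4\ep\ln\xi-2\ln^2\xi-8\Li_2(\bar\xi)-4\Li_2(\xi)+4\zeta_2 .
\end{align}
In the remainder we may set $\ep=0$, so that the square bracket in Eq.~(\ref{dT}) averages to $2\theta(u-z)$. Putting $z=\chi u$ in that term and integrating over $u$,
\begin{align}
I_r&=-4\bar\xi\int_0^1\frac{d\chi}{\xi+\bar\xi\chi}\left[\frac{1+\chi}{\chi}\ln(1-\chi)+2\right]+4\bar\xi(\xi-\bar\xi)\int_0^1\!\!\int_0^1\frac{dz\,du}{y}\nonumber\\
&=4r\zeta_2+4(1-r)\Li_2(\bar\xi)+8\ln\xi-4(\xi-\bar\xi)(\ln\xi+r\ln\bar\xi).
\end{align}

\paragraph{Sum.}
The poles cancel between Eqs.~(\ref{drv}) and (\ref{dgg}). With $\Li_2(\xi)+\Li_2(\bar\xi)=\zeta_2-\ln\xi\ln\bar\xi$ and $\Li_2(\bar\xi)=-\Li_2(-r)-\frac12\ln^2\xi$, the density becomes
\begin{equation}
f=\xi^2\left[A(a)+8C_FC_A\,a^2\,h(r)\right]+{\cal O}(a^3),\qquad a=a(M),
\label{f}
\end{equation}
\begin{align}
h(r)={}&(r-1)\ln r\,\ln(1+r)+r\left[\zeta_2+\Li_2(-r)-\tfrac12\ln^2r\right]\nonumber\\
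&-(1+r)\ln(1+r)-\frac{r(1-r)}{1+r}\ln r .
\label{h}
\end{align}
One has $h={\cal O}(r\ln^2r)$ at small $r$ and $h\simeq-\ln^2r$ at large $r$, which is the behaviour used above.

\subsection{The soft function}

We insert Eq.~(\ref{f}) in Eq.~(\ref{R}) and expand $a(M)$ around $\mu_s$. The $M$ integrals follow from
\[
\int_0^\infty\frac{dM}{M}\left(e^{-\tau M\omega}-e^{-\tau M\omega'}\right)\left\{1,\ \ln\frac M{\mu_s}\right\}=\left\{\ln\frac{\omega'}{\omega},\ \frac{\ln^2\omega-\ln^2\omega'}{2}\right\}.
\]
With $a=a(\mu_s)$, this gives
\[
R=A(a)J_1+a^2\left(\beta_0A_1J_2+8C_FC_AJ_3\right)+{\cal O}(a^3),
\]
where
\begin{align}
J_1&=\int_0^\infty\frac{dr}{r}\left[\xi^2\ln\frac{r}{1+wr}-\ln\bar\xi\right],\nonumber\\
J_2&=\int_0^\infty\frac{dr}{r}\left[\xi^2\ln(1+wr)\ln\frac{r}{1+wr}+\ln\xi\ln\bar\xi\right],\nonumber\\
J_3&=\int_0^\infty\frac{dr}{r}\,\xi^2\,h(r)\ln\frac{r}{1+wr}.
\end{align}

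We evaluate these by Mellin transformation and show the steps for $J_3$. Let $E(p)=\pi/\sin\pi p$ and $X(p)=\psi(1)-\psi(1-p)$. Then
\[
\int_0^\infty\frac{dr\,r^{p-1}}{1+r}\left\{1,\ \ln(1+r),\ \Li_2(-r)\right\}=E\left\{1,\ X,\ \zeta_2-X'\right\}.
\]
Factors of $\ln r$ are derivatives with respect to $p$, and higher powers of $1/(1+r)$ are removed by integration by parts. The transform $g(p)=\int_0^\infty dr\,r^{p-1}\xi^2h$ is
\begin{align}
g(p)&=p\left[(2\zeta_2+2+X')E+(2X+2+p)E'-\tfrac12E''\right]+(2-X')E-(1+X)E'\nonumber\\
&=1-\zeta_3+(4\zeta_2-7\zeta_4)\,p+{\cal O}(p^2).
\label{g}
\end{align}

Next we use $\ln(1+wr)=\int\frac{dp}{2\pi i}(wr)^pE/p$, with $0<{\rm Re}\,p<1$, and close the contour on the poles at $p=j\ge1$. Let $\ell=\ln w$ and $Z_k=\sum_{i=1}^{j-1}i^{-k}$, and let $b_k$ be the coefficient of $\delta^k$ in $w^\delta/(j+\delta)$. The residues give
\begin{align*}
J_3=g'(0)+\sum_{j\ge1}w^j\Big\{&\tfrac13\ell^3+\left(Z_1-1-\tfrac j2\right)\ell^2+(2\zeta_2+1-Z_2)\ell\\
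&-2b_3+(1-Z_1)b_2+2(1-\zeta_2)b_1-(\zeta_3-Z_3)b_0\Big\}.
\end{align*}
Apart from geometric series, the sums needed are
\begin{gather*}
\sum_jw^jZ_k=\frac{w}{\bar w}\Li_k(w),\qquad \sum_jw^jb_k=(-1)^k\left[\zeta_{k+1}-\Ni_{1,k}(\bar w)\right]\quad(k\ge1),\\
\sum_jw^j\left[Z_1b_2+(\zeta_3-Z_3)b_0\right]=\tfrac14\zeta_4-\Ni_{2,2}(\bar w)+\tfrac12\left[\zeta_2-\Li_2(\bar w)\right]^2,
\end{gather*}
where $\Ni_{m,k}$ are Nielsen polylogarithms. In the last two identities both sides vanish at $w=0$ and have the same derivative.

The integrals $J_1$ and $J_2$ are done in the same way. The transform of $\xi^2$ is $(1-p)E$, the kernel for $\ln^2(1+wr)$ is $2E[\psi(1)-\psi(p)]/p$, and the values at $w=0$ are $2\zeta_2$ and $2\zeta_3$. With all polylogarithms evaluated at $\bar w=1-w$, the results are
\begin{align}
J_1={}&\zeta_2+\Li_2-\frac{w\ell}{\bar w},\nonumber\\
J_2={}&\zeta_3-\zeta_2+2\Li_3-\Ni_{1,2}+\Li_2+\frac{w}{\bar w}\left(2\Li_2-\frac{\ell^2}{2}\right),\nonumber\\
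J_3={}&2\zeta_2+\zeta_3-\tfrac32\zeta_4+\Ni_{2,2}-2\Ni_{1,3}-\tfrac12(\Li_2)^2-\Ni_{1,2}+(2-\zeta_2)\Li_2\nonumber\\
&+\frac{w\ell}{\bar w}\left(\Li_2+\frac{\ell^2}{3}-\ell+\zeta_2+1\right)-\frac{w\ell^2}{2\bar w^2}.
\label{J}
\end{align}
Adding the constants (\ref{known}) according to Eq.~(\ref{id}), we obtain
\begin{align}
s_1={}&C_F\left(4J_1-\tfrac{\pi^2}{2}\right),\nonumber\\
s_2={}&C_FC_A\left(\tfrac{2102}{81}-\tfrac{565\pi^2}{108}-\tfrac{305}{9}\zeta_3+\tfrac{47\pi^4}{180}+8J_3\right)\nonumber\\
&+C_FT_Fn_f\left(-\tfrac{664}{81}+\tfrac{11\pi^2}{27}+\tfrac{52}{9}\zeta_3\right)+A_2J_1+4C_F\beta_0J_2 .
\label{s12}
\end{align}

\section{Parton-level results}

\subsection{The resummed coefficient function}

We integrate Eq.~(\ref{rge}) from $\mu_s=Q/\bar N$ to $Q$, and write $s(a(\mu_s))-s(a(Q))$ as an integral of $ds/d\ln\mu$. Up to terms suppressed by $1/N$, Eq.~(\ref{fact}) becomes
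\begin{equation}
\boxed{\begin{aligned}
C_N(\mu_F)&=H(Q)\,e^{s(a(Q))}\exp\left\{G_N+2\int_Q^{\mu_F}\frac{d\mu}{\mu}\left[A\ln\bar N-\gamma^\phi\right]\right\},\\
G_N&=\int_{Q/\bar N}^{Q}\frac{d\mu}{\mu}\left[2A\ln\frac{\mu\bar N}{Q}+F\right].
\end{aligned}}
\label{main}
\end{equation}
The integrands are evaluated at $a(\mu)$. The function $F=\gamma^t-ds/d\ln\mu$ describes large-angle emission, and its coefficients are
\begin{align}
F_1&=4C_F,\nonumber\\
F_2&=C_FC_A\left(\tfrac{1396}{27}-\tfrac{56\pi^2}{9}-20\zeta_3\right)-C_FT_Fn_f\left(\tfrac{464}{27}-\tfrac{16\pi^2}{9}\right)+8C_F\beta_0J_1(w),\nonumber\\
F_3&=-2\gamma^Q_3-\gamma^W_3+2\beta_1s_1(w)+4\beta_0s_2(w).
\label{F}
\end{align}
With four-loop $A$ and four-loop running, $G_N$ contains all terms $\alpha_S^n\ln^{n+1-k}N$ for $k=0,1,2,3$. This is N$^3$LL accuracy. The result of Ref.~\cite{ccm} corresponds to keeping $A_1$, $A_2$ and $F_1$.

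Expanding in $a=a(Q)$, with $L=\ln\bar N$,
\begin{align}
G_N={}&a\left[A_1L^2+F_1L\right]+a^2\left[\tfrac23\beta_0A_1L^3+(A_2+\beta_0F_1)L^2+F_2L\right]\nonumber\\
&+a^3\Big[\tfrac23\beta_0^2A_1L^4+\tfrac23\left(2\beta_0A_2+\beta_1A_1+2\beta_0^2F_1\right)L^3\nonumber\\
&\qquad+(A_3+2\beta_0F_2+\beta_1F_1)L^2+F_3L\Big]+{\cal O}(a^4).
\label{exp}
\end{align}
The prefactor $He^s$ is now known through $a^2$. Equations~(\ref{main}) and (\ref{exp}) therefore give the whole NNLO coefficient function at large $N$, including the constant. At N$^3$LO they give every power of $L$. In $x_b$ space this fixes all the N$^3$LO terms $[\ln^k(1-x_b)/(1-x_b)]_+$, $k=0,\dots,5$, but not the coefficient of $\delta(1-x_b)$.

For the masses used in Ref.~\cite{source}, $m_t=175$~GeV and $m_W=80$~GeV, Eq.~(\ref{J}) gives $J_1\simeq3.115$, $J_2\simeq2.292$ and $J_3\simeq-0.693$. With $n_f=5$ one finds $s_1\simeq10.0$, $s_2\simeq31.6$ and
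\begin{equation}
F\simeq0.424\,\alpha_S\left(1+1.81\,\alpha_S+1.57\,\alpha_S^2\right).
\end{equation}
At $\alpha_S=0.15$ the NNLL term increases $F$ by 27\% of its NLL value, and the N$^3$LL term by a further 3.5\%.

\subsection{Checks}

\paragraph{The NLO limit.}
At $\mu=Q$ the one-loop term of Eq.~(\ref{H}) is
\[
H_1=-C_F\left[\left(4+\frac{6}{1+2w}\right)\ln\bar w+4\Li_2(w)+\frac{\pi^2}{6}+12\right].
\]
With this value, Eq.~(\ref{main}) reproduces Eqs.~(3.1) and (3.2) of Ref.~\cite{ccm}, including the $w$ dependence of the constant.

\paragraph{The heavy-quark anomalous dimension.}
In $\ln\cS_t+\ln\cS_\hl$ the poles from $r\to0$ cancel. The remaining single logarithm has coefficient $\gamma^t+\gamma^\hl=-4\gamma^Q$. Through two loops, Eq.~(\ref{web}) then requires
\[
\gamma^Q=\frac12\int_0^\infty\frac{dr}{r}\left[f-\varphi\,\theta(1-r)\right]=-\frac A2+4C_FC_A\,g(0)\,a^2 .
\]
With $g(0)=1-\zeta_3$ this is the value in Eq.~(\ref{gammas}), which was not used in deriving $h$.

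\paragraph{The two-loop constant.}
At $w=1$, Eq.~(\ref{s12}) gives
\begin{equation}
s_2(1)-\tfrac12s_2^\DY=C_FC_A\left(\tfrac{1568}{27}-\tfrac{10\pi^2}{3}-10\zeta_3+\tfrac{13\pi^4}{180}\right)-\tfrac{640}{27}C_FT_Fn_f .
\label{w1}
\end{equation}
The same combination of dipoles, with $C_F\to C_A$, occurs for a colour octet at rest. Its double-real part is given for all $\ep$ in Eqs.~(32)--(34) of Ref.~\cite{cf}. We subtract the iterated one-loop term and add the real--virtual part for an incoming heavy quark, through ${\cal O}(\ep)$ \cite{bcm}. In the normalization of Ref.~\cite{cf}, the $C_A^2$ web contribution to $-s^{(2)}$ is then
\[
\frac{11}{12\ep}+\frac{181}{36}-\frac{\zeta_2}{2}+\frac{\zeta_3}{2}+\ep\left(\frac{590}{27}-\frac{137}{12}\zeta_2-\frac52\zeta_3+\frac{13}{8}\zeta_4\right).
\]
After Mellin transformation and renormalization this reproduces the $C_A$ term of Eq.~(\ref{w1}), and the $n_f$ term agrees as well. This route uses neither $h$ nor the shape function.

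\subsection{The initial condition}

At large $N$ the initial condition of $D_N$ contains a soft function $\cS_b$, with $\tau=N/m_b$ \cite{gn}. It is defined like $\cS_\hl$, except that the heavy quark is outgoing. At N$^3$LL this distinction matters.

According to Eq.~(2) of the second paper of Ref.~\cite{bcm}, making the massive leg outgoing adds $-12\zeta_2\,\ep\,r\ln\bar\xi$ to the bracket in Eq.~(\ref{rv}). The tree-level terms do not change. Equation~(\ref{web}) then gives $s_1^b=s_1^\hl$ and
\begin{equation}
s_2^b-s_2^\hl=\lim_{\ep\to0}\,96\,\zeta_2\,C_FC_A\,\ep\,\Gamma(-4\ep)\int_0^1d\xi\,\ln\bar\xi=4\pi^2C_FC_A .
\label{shift}
\end{equation}
A mismatch of this size was noticed in Ref.~\cite{fpy} and traced to the soft function in Ref.~\cite{wxyz}.

The soft exponent of the initial condition is thus
\[
\int_{m_b/\bar N}^{m_b}\frac{d\mu}{\mu}\left[-2A\ln\frac{\mu\bar N}{m_b}+F^b\right],\qquad F^b=\gamma^\hl-\frac{ds^b}{d\ln\mu},
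\]
and Eq.~(\ref{shift}) contributes $16\pi^2\beta_0C_FC_A$ to $F^b_3$. Here only the flavours lighter than the b quark are active. The further logarithms from massive $b\bar b$ pairs \cite{hpps} do not affect $C_N$, and we do not treat them.

Reference~\cite{ccm} observed that the large-angle terms of the coefficient function and of the initial condition coincide at one loop, and suggested comparing them at higher orders. The equality fails at two loops. For the same $n_f$,
\[
F_2-F_2^b=C_FC_A\left(\tfrac{1616}{27}-56\zeta_3\right)-\tfrac{448}{27}C_FT_Fn_f+8C_F\beta_0J_1(w).
\]

\section{Hadron-level results}

For a b-flavoured hadron B, Eq.~(\ref{pff}) holds with the hadronic fragmentation function $D^B_N$. As in Refs.~\cite{ccm,source}, this function can be eliminated in favour of the moments $\sigma_N^B$ measured in $e^+e^-$ annihilation. In the non-singlet channel, which dominates at large $N$,
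\begin{equation}
\Gamma_N^B=\frac{C_N(\mu_F)}{C_N^{e^+e^-}(\mu_F)}\,\sigma_N^B ,
\label{had}
\end{equation}
up to power corrections in the hard scales. Both rates are normalized to their Born values per b quark. The denominator is known at N$^3$LL \cite{mv}. With Eq.~(\ref{main}), the whole ratio now has this accuracy, and it involves neither $m_b$ nor a hadronization model.

The calculation also covers the b energy in the W rest frame, $x'=2p_b\cdot p_W/(m_tQ)$. In this case
\[
1-x'=\frac{2p_t\cdot K-K^2}{m_tQ}\simeq\frac{K^-+K^+}{Q}.
\]
Its coefficient function $C'_N$ is therefore Eq.~(\ref{main}) with the same $H$ and $Q$, but with the $J_i$ taken at $w=1$:
\[
J_1=1+\zeta_2,\qquad J_2=2-\zeta_2+\zeta_3,\qquad J_3=-\tfrac32+\zeta_2+\zeta_3-\tfrac32\zeta_4 .
\]

This variable controls the invariant mass of the hadron and the charged lepton. Neglecting their masses, $m_{Bl}^2/(m_t^2-m_W^2)=x'_B\sin^2(\theta/2)$, where $x'_B$ is the hadronic analogue of $x'$ and $\theta$ is their relative angle in the W frame. For W helicity $0,-,+$, the variable $\eta=\sin^2(\theta/2)$ is distributed as $6\eta\bar\eta$, $3\bar\eta^2$ and $3\eta^2$. The b-quark contribution to the moments of $m_{Bl}^2/(m_t^2-m_W^2)$ is then
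\begin{equation}
\left[\frac{6\,C'_{0,N}}{(N+1)(N+2)}+\frac{6\,C'_{-,N}}{N(N+1)(N+2)}+\frac{3\,C'_{+,N}}{N+2}\right]D_N^B .
\end{equation}
Soft emission does not depend on spin. Hence $C'_{-,N}$ and $C'_{0,N}$ are resummed to N$^3$LL by keeping, respectively, the first and the second term in the numerator of Eq.~(\ref{H}). The component $C'_{+,N}$ has no leading-power term and can be taken from fixed order.

\section{Conclusions}

We have resummed the soft logarithms of the top-decay coefficient function to N$^3$LL accuracy, with exact dependence on $m_W/m_t$. The required two-loop soft function follows from two known constants and from the web density (\ref{f}). The result also fixes the large-$N$ limit at NNLO and its logarithms at N$^3$LO, and it extends to the W-frame energy that enters the hadron--lepton invariant mass.

Our results are analytic and hold at leading power in $1/N$. We have not produced matched spectra or new fits to data. Predictions for low moments, or over the whole $x_B$ range, require matching Eq.~(\ref{main}) to the NNLO calculation of Ref.~\cite{cgmp}. The overlap to be subtracted in that matching follows from Eq.~(\ref{exp}).

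\begin{thebibliography}{99}
\bibitem{avto} A.~Kharchilava, Phys.\ Lett.\ B 476 (2000) 73.
\bibitem{mele} B.~Mele and P.~Nason, Nucl.\ Phys.\ B 361 (1991) 626.
\bibitem{cm} G.~Corcella and A.~D.~Mitov, hep-ph/0110319.
\bibitem{ccm} M.~Cacciari, G.~Corcella and A.~D.~Mitov, JHEP 12 (2002) 015, hep-ph/0209204.
\bibitem{source} G.~Corcella, \emph{Fragmentation of bottom quarks in top quark decay}, hep-ph/0409120.
\bibitem{cgmp} M.~Czakon, T.~Generet, A.~Mitov and R.~Poncelet, arXiv:2102.08267 and arXiv:2210.06078.
\bibitem{cc} M.~Cacciari and S.~Catani, Nucl.\ Phys.\ B 617 (2001) 253.
\bibitem{nnll} F.~Maltoni, G.~Ridolfi, M.~Ubiali and M.~Zaro, arXiv:2207.10038; L.~Bonino, M.~Cacciari and G.~Stagnitto, arXiv:2312.12519.
\bibitem{ffkm} M.~Fickinger, S.~Fleming, C.~Kim and E.~Mereghetti, arXiv:1606.07737.
\bibitem{mv} S.~Moch and A.~Vogt, Phys.\ Lett.\ B 680 (2009) 239.
\bibitem{cf} M.~Czakon and P.~Fiedler, arXiv:1311.2541.
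\bibitem{wxyz} G.~Wang, X.~Xu, L.~L.~Yang and H.~X.~Zhu, arXiv:1804.05218.
\bibitem{lm} Z.~L.~Liu and P.~F.~Monni, arXiv:2511.23280.
\bibitem{hard} R.~Bonciani and A.~Ferroglia, arXiv:0809.4687; H.~M.~Asatrian, C.~Greub and B.~D.~Pecjak, arXiv:0810.0987; M.~Beneke, T.~Huber and X.-Q.~Li, arXiv:0810.1230; G.~Bell, arXiv:0810.5695.
\bibitem{bn09} T.~Becher and M.~Neubert, arXiv:0904.1021.
\bibitem{bls} R.~Br\"user, Z.~L.~Liu and M.~Stahlhofen, arXiv:1911.04494.
\bibitem{split} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, hep-ph/0403192; A.~Mitov, S.~Moch and A.~Vogt, hep-ph/0604053.
\bibitem{cusp4} J.~M.~Henn, G.~P.~Korchemsky and B.~Mistlberger, arXiv:1911.10174; A.~von Manteuffel, E.~Panzer and R.~M.~Schabinger, arXiv:2002.04617.
\bibitem{dy} A.~V.~Belitsky, Phys.\ Lett.\ B 442 (1998) 307; T.~Becher, M.~Neubert and G.~Xu, arXiv:0710.0680.
\bibitem{cg} S.~Catani and M.~Grazzini, hep-ph/9908523 and hep-ph/0007142.
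\bibitem{shape} T.~Becher and M.~Neubert, hep-ph/0512208. We quote the Laplace transform of their result.
\bibitem{webs} J.~G.~M.~Gatheral, Phys.\ Lett.\ B 133 (1983) 90; J.~Frenkel and J.~C.~Taylor, Nucl.\ Phys.\ B 246 (1984) 231.
\bibitem{cdg} S.~Catani, D.~de Florian and M.~Grazzini, arXiv:1904.10365.
\bibitem{diff} S.~Gangal, J.~R.~Gaunt, M.~Stahlhofen and F.~J.~Tackmann, arXiv:1608.01999; C.~W.~Bauer, A.~V.~Manohar and P.~F.~Monni, arXiv:2012.09213.
\bibitem{bcm} I.~Bierenbaum, M.~Czakon and A.~Mitov, arXiv:1107.4384; M.~Czakon and A.~Mitov, arXiv:1804.02069.
\bibitem{czakon} M.~Czakon, arXiv:1101.0642.
\bibitem{hmlp} D.~Horstmann, K.~Melnikov, M.-M.~Long and A.~Pikelner, arXiv:2504.20977.
\bibitem{gn} E.~Gardi, hep-ph/0501257; M.~Neubert, arXiv:0706.2136.
\bibitem{fpy} A.~Ferroglia, B.~D.~Pecjak and L.~L.~Yang, arXiv:1205.3662.
\bibitem{hpps} A.~H.~Hoang, A.~Pathak, P.~Pietrulewicz and I.~W.~Stewart, arXiv:1508.04137.
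\end{thebibliography}

\end{document}
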